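\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ve}{\varepsilon}
\begin{document}
\sloppy
\title{On the propagator and the vacuum decay rate in scalar pair production by a potential barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charged scalar field is placed for a time $T$ in an arbitrary bounded, exponentially localized one-dimensional electric field. We prove that in the presence of a Klein zone its in-out propagator tends for $T\to\infty$ to the proper-time propagator. No stability assumption is made. The expansion of the limit in stationary states selects Nikishov's in- and out-states and contains an additional term for each complex eigenfrequency. We then prove that the vacuum decay rate exists and equals the usual integral of $\ln(1+N)$ over the Klein zone plus twice the sum of the growth rates of the unstable modes. The second term is missing from the stationary theory. It can exceed the first by any factor, even for a smooth monotone barrier.
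\end{abstract}

\section{Introduction and statement of results}

A static barrier is never switched off, so its in- and out-states have to be assigned by some rule. Nikishov [1,2] gave such a rule, different from that of Hansen and Ravndal [3]. In [1] he supported it by showing that for a constant field it reproduces the proper-time propagator. Gavrilov and Gitman [4,5] developed the stationary quantum theory for general monotone steps. They assume that switching the field on and off can be ignored when it acts for a long time. The switching has recently been examined for the mean current of fermions [6]. The propagator has been identified with the proper-time one for backgrounds with positive energy [7], a condition that excludes the Klein zone.

For bosons there is a further difficulty. The wave equation can have complex eigenfrequencies [8,9], and real frequencies at which the reflection coefficient is infinite. Their role in classical scattering by a step was studied by Bachelot [10]; see also [11]. In this paper we keep the duration of the field finite, so that there is no choice of states to make, and find the limit with both phenomena allowed.

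We fix $p_1,p_2$ and write $x=x_3$, $V=eA^0$, $m^2=m_0^2+p_1^2+p_2^2$ with $m_0>0$. The Klein-Gordon equation is
$$
(i\partial_t-V)^2\phi=\ve^2\phi,\qquad \ve=(m^2-\partial_x^2)^{1/2}. \eqno(1)
$$
The potential acts for $0<t<T$ and is zero at other times. It is real and Lipschitz, and
$$
|V'(x)|\le Ce^{-|x|/l},\qquad V(\pm\infty)=\pm v,\quad v\ge0. \eqno(2)
$$
The form of the limits is only a normalization. We assume neither monotonicity nor slow variation. The letter $C$ denotes various constants.

The solutions $f_R,f_L$ with frequency $\omega$ are defined by
$$
f''+(q^2-m^2)f=0,\qquad q=\omega-V,\qquad k_\pm^2=(\omega\mp v)^2-m^2,
$$
$$
f_R\sim e^{ik_+x}\ \ (x\to+\infty),\qquad f_L\sim e^{-ik_-x}\ \ (x\to-\infty). \eqno(3)
$$
For non-real $\omega$ we take $\im k_\pm>0$ and put
$$
W(\omega)=f_Rf_L'-f_R'f_L,\qquad G(\omega;x,y)=\frac{f_L(x_<)f_R(x_>)}{W(\omega)}. \eqno(4)
$$
Here $G$ is the kernel of $(\ve^2-q^2)^{-1}$. The zeros $\omega_j$ of $W$ with $\im\omega_j>0$ are the frequencies of the growing modes. On the real axis $W$ means the value from above.

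For real $\omega$ let $\kappa_\pm$ be the root of $k_\pm^2$ that is nonnegative or positive imaginary. Using $\kappa_\pm$ in (3), (4) defines $W_F$ and $G_F$. This is the rule $m^2\to m^2-i0$, so the proper-time propagator [12] is
$$
D(\tau;x,y)=\int\frac{d\omega}{2\pi}\,e^{-i\omega\tau}G_F(\omega;x,y). \eqno(5)
$$

For $v>m$ there is the Klein zone $K=\{|\omega|<v-m\}$, where we use the notation of [1]. The solutions ${}_\pm f$ behave as $(2\kappa_-)^{-1/2}e^{\pm i\kappa_-x}$ at $-\infty$, and ${}^\pm f$ as $(2\kappa_+)^{-1/2}e^{\pm i\kappa_+x}$ at $+\infty$. They satisfy
$$
{}_+f=c_1'\,{}^+f+c_2'\,{}^-f,\qquad {}_-f=c_2'^*\,{}^+f+c_1'^*\,{}^-f,\qquad |c_1'|^2-|c_2'|^2=1. \eqno(6)
$$
Nikishov's normalized out-states (upper index) and in-states (lower index) are
$$
{}^+\psi=\frac{{}^+f}{|c_2'|},\quad {}^-\psi=\frac{{}_+f}{|c_2'|},\quad
{}_+\psi=\frac{{}^-f}{|c_2'|},\quad {}_-\psi=-\frac{c_2'}{c_2'^*}\frac{{}_-f}{|c_2'|}. \eqno(7)
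$$
The Bogoliubov coefficient $c_1$ and the pair number $N$ of the stationary theory are
$$
c_1=-c_1'/c_2',\qquad N=|c_2'|^{-2},\qquad 1+N=|c_1|^2=|W_F/W|^2. \eqno(8)
$$

Let $D_T$ be the in-out propagator and $P_T$ the vacuum persistence probability for the field of duration $T$. We prove three statements.

\medskip
{\bf A.} {\sl Let $v>m$. For $t'\to\infty$, $T-t'\to\infty$,
$$
D_T(t,t')-D(t-t')\to0 \eqno(9)
$$
strongly as an operator from $H^{-1/2}$ to $H^{1/2}$, uniformly in $0\le t\le T$. If $W$ has no real zeros, the limit has the expansion
$$
D=i\int_K\frac{d\omega}{2\pi}e^{-i\omega\tau}\frac{{}^+\psi(x)\,{}_+\psi^*(y)}{c_1^*}
+i\int_{v-m}^{\infty}\frac{d\omega}{\pi}e^{-i\omega\tau}\im G_F
-i\sum_{\im\omega<0}{\rm Res}\,(e^{-i\omega\tau}G) \eqno(10a)
$$
for $\tau>0$, and
$$
D=i\int_K\frac{d\omega}{2\pi}e^{-i\omega\tau}\frac{{}_-\psi(x)\,{}^-\psi^*(y)}{c_1^*}
+i\int_{-\infty}^{m-v}\frac{d\omega}{\pi}e^{-i\omega\tau}\im G_F
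+i\sum_{\im\omega>0}{\rm Res}\,(e^{-i\omega\tau}G) \eqno(10b)
$$
for $\tau<0$.}

\medskip
{\bf B.} {\sl For every potential (2) and every $m\ne v$,
$$
-\lim_{T\to\infty}\frac{\ln P_T}{T}=w,\qquad
w\equiv\int_K\frac{d\omega}{2\pi}\ln(1+N)+2\sum_j\im\omega_j. \eqno(11)
$$
The zeros are counted with multiplicity, and both terms are finite even if $N$ has poles. The decay rate per unit transverse area is
$$
-\lim_{T\to\infty}\frac1T\int\frac{dp_1dp_2}{(2\pi)^2}\ln P_T=\int\frac{dp_1dp_2}{(2\pi)^2}\,w. \eqno(12)
$$}

{\bf C.} {\sl There are smooth monotone barriers with $v>m$, and with a field of compact support, for which the ratio of the second term in (11) to the first is arbitrarily large.}

\medskip
The first terms in (10) have the form found in [1] for the constant field. The first term in (11) is the rate of the stationary theory [2,4]. So that rate is correct if and only if there are no growing modes, and by C it fails for some of the steps admitted in [4]. A sum of growth rates is familiar from finite systems of unstable oscillators, where it governs the growth of entropy [13]. Here it occurs together with a continuum that produces pairs.

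The field is external throughout, with no back reaction. Condition (2) includes the Sauter potential and the finite capacitor, but not an ideal jump of $V$ or a field of infinite extent.

\section{Estimates of the wave functions}

By (2) the Volterra series for $f_R,f_L$ converge when $\im k_\pm>-1/(2l)$. Hence $W$ continues analytically from above across the real axis. At a threshold $\omega_0$ it is analytic in $\sqrt{\omega-\omega_0}$. Also $W(\omega^*)=W(\omega)^*$ for non-real $\omega$.

Let $\im\omega\ge0$ and $|\omega|\ge\Lambda$, with $\Lambda$ large. Take the branch $k(x)=\sqrt{q^2-m^2}\approx q$ and put $f=\alpha+\beta$, $f'=ik(\alpha-\beta)$. Then
$$
\alpha'=ik\alpha-\frac{k'}{2k}(\alpha-\beta),\qquad
\beta'=-ik\beta+\frac{k'}{2k}(\alpha-\beta). \eqno(13)
$$
We have $\im k\ge0$ and $\int|k'/k|dx=O(1/|\omega|)$. Iteration from $\pm\infty$ shows that $f_{R,L}$ are proportional to $\exp(\pm i\int_0^xk\,dx)$ and have logarithmic derivatives $\pm ik$, up to factors $1+O(1/|\omega|)$ uniform in $x$. So $W\neq0$ for $|\omega|\ge\Lambda$. It follows that $W$ has finitely many zeros in the closed upper half-plane and that $\ln|W|$ is locally integrable on the real axis. Thus $w$ is finite. We also obtain, for $|\omega|\ge\Lambda$ and $x\ne y$,
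$$
|\partial_x^i\partial_y^jG|\le C\langle\omega\rangle^{i+j-1}\langle x\rangle\langle y\rangle,
\qquad i,j\in\{0,1\},\quad \langle x\rangle=(1+|x|^2)^{1/2}. \eqno(14)
$$

Now let $v>m$. Comparison of the branches gives
$$
G_F=G(\omega+i0)\ \ {\rm for}\ \omega\ge v-m,\qquad
G_F=G(\omega-i0)\ \ {\rm for}\ \omega\le m-v. \eqno(15)
$$
The function $W_F$, unlike $W$, never vanishes. Indeed, the currents $\im f^*f'$ of the two solutions in it are $\re\kappa_+\ge0$ and $-\re\kappa_-\le0$. For $v>m$ they are not both zero, so the solutions cannot be proportional.

For bounded real $\omega$, thresholds included, the Volterra equations and Gronwall's inequality give for these solutions
$$
|f_{R,L}|+|f_{R,L}'|\le C\langle x\rangle e^{\mp\sigma(x)},\qquad \sigma(x)=x\im\kappa_{{\rm sgn}\,x}.
$$
Since $\sigma$ is nondecreasing and $W_F$ is continuous, (14) holds for $G_F$ on the whole real axis.

Put $u=(\phi,\chi)$ with $\chi=(i\partial_t-V)\phi$. Equation (1) becomes
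$$
i\dot u=Hu,\qquad H=\begin{pmatrix}V&1\\ \ve^2&V\end{pmatrix} \eqno(16)
$$
in the space $H^{1/2}\oplus H^{-1/2}$, whose norm we denote by $\|\cdot\|$. The charge form $[u,u']=(\phi,\chi')+(\chi,\phi')$ is conserved. A dagger denotes the adjoint with respect to it. The resolvent is
$$
R=(H-\omega)^{-1}=\begin{pmatrix}Gq&G\\ 1+qGq&qG\end{pmatrix}. \eqno(17)
$$
We define $R_F$ by the same formula with $G_F$. Then $R_F^\dagger$ is given by it with the complex conjugate kernel. We claim that
$$
\sup_{\omega\in\mathbb R}\|\rho R_F(\omega)\rho\|<\infty,\qquad \rho=(1+x^2)^{-1}. \eqno(18)
$$
Consider first the norm of $H^1\oplus L^2$. For bounded $\omega$ the bound is immediate from (14). For large $\omega$ and a source $(F_1,F_2)$ put $g=F_1/q$. Then
$$
R_F(F_1,F_2)=(\zeta-g,\;q\zeta),\qquad \zeta=G_F(m^2g+F_2)+\int\partial_yG_F\,g'(y)\,dy.
$$
If $\rho^{-1}(F_1,F_2)$ has unit norm, (14) gives $|\zeta|\le C\langle x\rangle/|\omega|$ and $|\zeta'|\le C\langle x\rangle+|g'|$. This is the required bound. It holds for $R_F^\dagger$ too, and so by duality for $R_F$ in $L^2\oplus H^{-1}$. Interpolation gives (18).

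\section{Field of finite duration}

The free positive- and negative-frequency parts of $u$ are $u_\pm=P_\pm u=(\ve^{1/2}\phi\pm\ve^{-1/2}\chi)/\sqrt2$. In these variables $\|u\|^2=\|u_+\|^2+\|u_-\|^2$, $[u,u]=\|u_+\|^2-\|u_-\|^2$, and
$$
H=\begin{pmatrix}A+\ve&B\\ B&A-\ve\end{pmatrix},\qquad
A,B=\tfrac12(\ve^{1/2}V\ve^{-1/2}\pm\ve^{-1/2}V\ve^{1/2}). \eqno(19)
$$
Here $A^*=A$ and $B^*=-B$. The operators $\rho\ve^{s}\rho^{-1}\ve^{-s}$ are bounded, so in (18) we may let $\rho$ act on $u_\pm$.

In momentum space
$$
B(p,p')=\frac{\widehat{V'}(p-p')}{2i\sqrt{2\pi\ve_p\ve_{p'}}}\;\frac{\ve_p-\ve_{p'}}{p-p'}. \eqno(20)
$$
The last factor has modulus at most one and bounded derivatives. The kernel of $A-V$ is smaller in modulus than (20), and $\rho^{-1}=1-\partial_p^2$. Writing $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert-Schmidt and trace norms, we get
$$
\|A-V\|_2^2\le\|B\|_2^2\le\frac1{8m}\int V'^2dx,\qquad \|\rho^{-1}B\rho^{-1}\|_2<\infty. \eqno(21)
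$$

Charge conservation gives
$$
U(t)=e^{-itH}=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad
a^*a-c^*c=d^*d-b^*b=1,\quad a^*b=c^*d, \eqno(22)
$$
and the same relations for $U^*$. So $a^{-1}$ and $d^{-1}$ exist and are contractions. By Duhamel's formula and (21), $b$ and $c$ are Hilbert-Schmidt. The Bogoliubov transformation is therefore unitarily implementable, and its vacuum amplitude is given by the standard formula [14]
$$
\ell(T)\equiv-\ln P_T=\ln\det(1+b^*b)=-\ln\det(1-Z^*Z),\qquad Z=bd^{-1}. \eqno(23)
$$

The in-out propagator is the Green function with only negative frequencies before the field is switched on and only positive ones after it is switched off. The solutions with $u_+(0)=0$ satisfy $u_+=Z(t')u_-$ at time $t'$. Those with $u_-(T)=0$ satisfy $u_-=Y(T-t')u_+$. By (19), $Y$ is the operator $Z$ for the potential $-V$. Since $\|Z\|,\|Y\|<1$, the two subspaces are complementary. Let $\Pi_T(t')$ project on the first along the second, and put
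$$
{\cal G}_T(t,t')=U(t-t')\,[\theta(t-t')-\Pi_T(t')]. \eqno(24)
$$
Then $D_T=i({\cal G}_T)_{12}$ in the variables $(\phi,\chi)$.

In the rest of this section and in the next three we take $v>m$. For a source with $\rho^{-1}F\in L^2(dt)$ consider the solution
$$
u(t)=({\cal F}F)(t)=-\int\frac{d\omega}{2\pi}e^{-i\omega t}R_F(\omega)\hat F(\omega) \eqno(25)
$$
of $i\dot u=Hu+F$. We show that
$$
\|u_\mp(t)\|\to0\quad{\rm and}\quad u(t)\to0\ {\rm weakly}\qquad{\rm for}\ t\to\pm\infty. \eqno(26)
$$
First let $\hat F=h(\omega)F_0(x)$, where $F_0$ and $h$ are smooth with compact support, and $h$ is supported in an interval free of thresholds. Up to a remainder that is a continuous function of $\omega$ with values in $H^1\oplus L^2$, the vector $R_FF_0$ is a sum over the real $\kappa_\pm$ of the terms
$$
\vartheta(\pm x)\,\alpha_\pm(\omega)\,e^{\pm i\kappa_\pm x}\,(1,\;\omega\mp v).
$$
Here $\vartheta$ is a smoothed step function and the $\alpha_\pm$ are smooth. The contribution of the remainder tends to zero in norm by the Riemann-Lebesgue lemma. Each displayed term gives $\vartheta(\pm x)$ times a free wave packet. Its sign of frequency is $\varsigma={\rm sgn}(\omega\mp v)$ and its group velocity is $\pm\kappa_\pm/(\omega\mp v)$. For $\varsigma t\to+\infty$ the packet moves into the region where $\vartheta=1$, and for $\varsigma t\to-\infty$ into the region where $\vartheta=0$. This proves (26) for such sources and their linear combinations, which are dense.

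The diagonal blocks in (19) are self-adjoint, so by (21)
$$
\Big|\frac d{dt}\|u_\pm\|^2\Big|=2|\im(u_\pm,Bu_\mp+F_\pm)|
\le C\|\rho u\|^2+2\|\rho u\|\,\|\rho^{-1}F\|. \eqno(27)
$$
By (18) and Plancherel's theorem, $\|\rho u\|_{L^2(dt)}\le C\|\rho^{-1}F\|_{L^2(dt)}$. We integrate (27) from $-\infty$ for $u_+$ and from $+\infty$ for $u_-$, and obtain
$$
\sup_t\|({\cal F}F)(t)\|\le C\|\rho^{-1}F\|_{L^2(dt)}. \eqno(28)
$$
By density (26) and (28) hold for all our sources.

Now let $y(t)$ solve $i\dot y=Hy$ on $[0,T]$, except for a jump $f$ at $t'$. The main estimate is
$$
\sup_t\|y(t)\|\le C\big(\|y_+(0)\|+\|y_-(T)\|+\|f\|\big), \eqno(29)
$$
with $C$ independent of $T$ and $t'$. To prove it take $u={\cal F}F$. Then
$$
-i\int_0^T[y,F]\,dt=[y,u](T)-[y,u](0)-[f,u(t')].
$$
As $F$ is arbitrary, (28) bounds $\|\rho y\|_{L^2(dt)}$ by $C(\|y(0)\|+\|y(T)\|+\|f\|)$. Applying (27) to $y$ on each side of $t'$, we get the same bound for $\sup\|y\|$. Finally, charge conservation gives
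$$
\|y_+(T)\|^2+\|y_-(0)\|^2\le\|y_-(T)\|^2+\|y_+(0)\|^2+2\|f\|\sup\|y\|.
$$
The last two inequalities imply (29). In particular ${\cal G}_T$ and $\Pi_T$ are bounded uniformly, although $U(t)$ may grow exponentially.

It remains to take the limit. Let $f$ be smooth with compact support. Let $\eta(t)$ be smooth, equal to one near $t=0$ and to zero for $t\ge1$. Put
$$
u_f=\theta(t)\eta(t)U(t)f-{\cal F}\big(i\theta\dot\eta\,Uf\big).
$$
The source has compact support because the speed of propagation is finite. The function $u_f$ solves the homogeneous equation with the jump $f$ at $t=0$, and it obeys (26). Its Fourier transform is $-iR_Ff$, since $R_F(H-\omega)$ is the identity on vectors of compact support.

The difference ${\cal G}_T(t,t')f-u_f(t-t')$ has no jump. By (26) its boundary data in (29) tend to zero. So it tends to zero uniformly in $t$, and the uniform bound extends the convergence to all $f$. Thus $\Pi_T$ has a strong limit $\Pi$, and the limit of ${\cal G}_T$ is
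$$
{\cal G}(\tau)=U(\tau)[\theta(\tau)-\Pi]=\frac1{2\pi i}\int e^{-i\omega\tau}R_F(\omega)\,d\omega. \eqno(30)
$$
Its $12$ entry gives (9).

\section{Propagator in terms of stationary states}

In the Klein zone $k_-=\kappa_-$ and $k_+=-\kappa_+$ on the upper side of the real axis. From (4) and (6),
$$
G_F=\frac{i\,{}_-f(x_<)\,{}^+f(x_>)}{c_1'^*},\qquad
G(\omega-i0)=\frac{i\,{}_+f(x_<)\,{}^+f(x_>)}{c_2'}, \eqno(31)
$$
and $G(\omega+i0)$ is the complex conjugate of $G(\omega-i0)$. Using (6)--(8) we find
$$
G_F-G(\omega-i0)=-\frac{i\,{}^+f(x)\,{}^+f(y)}{c_1'^*c_2'}=\frac{i\,{}^+\psi(x)\,{}_+\psi^*(y)}{c_1^*},
$$
$$
G_F-G(\omega+i0)=\frac{i\,{}_-f(x)\,{}_-f(y)}{c_1'^*c_2'^*}=\frac{i\,{}_-\psi(x)\,{}^-\psi^*(y)}{c_1^*}. \eqno(32)
$$

The integral of $e^{-i\omega\tau}G/2\pi$ along a line far below the real axis is the advanced Green function. It vanishes for $\tau>0$. We subtract it from (5) and move the line up to the real axis. By (14) this is allowed after smearing in $\tau$. The poles crossed give the residues, and (15), (32) give the two integrals in (10a). The retarded function gives (10b) in the same way. This completes the proof of A. Residues at different poles are linearly independent functions of $\tau$, so they do not cancel.

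The classification of [3] would put a multiple of ${}_-f(x)\,{}_-f(y)$ into the first integral of (10a); see eq.~(15) of [1]. An integral over $K$ is an entire function of $\tau$, so its values for $\tau>0$ determine the integrand. But ${}_-f$ and ${}^+f$ are independent. Hence that classification does not reproduce the limit of $D_T$.

We need one more consequence of (30). Let $C_\pm$ be the upper and lower semicircles from $-\Lambda$ to $\Lambda$. The function ${\rm sgn}(\tau)U(\tau)$ is the sum of the retarded and advanced integrals of $e^{-i\omega\tau}R/2\pi i$. We deform their contours to $C_\pm$ and the two rays $|\omega|\ge\Lambda$. On the rays $R(\omega+i0)+R(\omega-i0)=R_F+R_F^\dagger$ by (15). So the rays cancel in ${\cal G}(\tau)-{\cal G}(-\tau)^\dagger-{\rm sgn}(\tau)U(\tau)$. For $\tau\to+0$ we obtain
$$
\Pi^\dagger-\Pi=\frac1{2\pi i}\Big[\int_{-\Lambda}^{\Lambda}(R_F+R_F^\dagger)\,d\omega
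-\int_{C_+}R\,d\omega-\int_{C_-}R\,d\omega\Big] \eqno(33)
$$
between smooth vectors of compact support.

\section{Variation of the decay rate}

Following Schwinger [12], we express the variation of $\ln P_T$ through the propagator. Let $V_0,V_1$ obey (2) with the same $v$, and put $V_s=V_0+s\,\delta V$, $\delta V=V_1-V_0$. The constants above are uniform in $0\le s\le1$, because $W_F$ is continuous in $(s,\omega)$. We shall prove that
$$
\lim_{T\to\infty}\frac{\ell(T;V_1)-\ell(T;V_0)}{T}=w(V_1)-w(V_0), \eqno(34)
$$
where $w$ is the expression defined in (11).

We first control the high momenta. The group law gives $Z(t+h)=(aZ(h)+b)(cZ(h)+d)^{-1}$, and $Z(h)/h\to-iB$ in the Hilbert-Schmidt norm. By (22), $a-bd^{-1}c=a^{*-1}$. Hence $i\dot Z=a^{*-1}Bd^{-1}$ and $\|\dot Z\|_2\le\|B\|_2$. The group law in the other order gives, between vectors from the domain of $\ve$, the Riccati equation
$$
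\ve Z+Z\ve=S,\qquad S=i\dot Z-[A,Z]-B+ZBZ. \eqno(35)
$$
Thus $\|S\|$ is bounded uniformly in $t$, and $Z=\int_0^\infty e^{-r\ve}Se^{-r\ve}dr$. The Schwarz inequality with the weights $r^{\pm(2\alpha-1)}$ yields
$$
\|\ve^\alpha Z(t)\ve^{1-\alpha}\|+\|\ve^\alpha Y(t)\ve^{1-\alpha}\|\le C_\alpha,\qquad 0<\alpha<1. \eqno(36)
$$
The operator $M=(1-YZ)^{-1}$ is a block of $\Pi_T$, so it is uniformly bounded. We have
$$
\Pi_T-P_-=\begin{pmatrix}-ZMY&Z+ZMYZ\\ -Y-YZMY&Y(1+ZMY)Z\end{pmatrix}. \eqno(37)
$$
By (36) the diagonal blocks stay uniformly bounded when multiplied on both sides by $\ve^{3/4}$. The off-diagonal blocks do so with $\ve^{1/2}$.

Correspondingly, $\ve^{-3/4}\delta A\,\ve^{-3/4}$ and $\ve^{-1/2}\delta B\,\ve^{-1/2}$ are of trace class. The first is the Hermitian part of $\ve^{-1/4}\delta V\ve^{-5/4}$. It is covered by the Birman-Solomyak theorem [15]: $f(x)g(p)$ is of trace class if the $L^2$ norms of $f$ and of $g$ over the unit intervals are summable. The second equals $\frac12[\delta V,\ve^{-1}]$. For it we use
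$$
\ve^{-1}=\frac1{\pi i}\int_m^\infty\frac{(r_+-r_-)\,dy}{\sqrt{y^2-m^2}},\qquad r_\pm=(p\mp iy)^{-1}.
$$
For $r=r_\pm$ we have $[r,V]=irV'r$ and $[[r,V],V]=-2rV'rV'r$. Also $\|rg(x)\|_2^2=\int|g|^2dx/(2y)$. Therefore
$$
\|[\ve^{-1},V]\|_1\le C\int|V'|\,dx,\qquad \|[[\ve^{-1},V],V]\|_1\le C\int V'^2dx. \eqno(38)
$$

We can thus define ${\cal T}(\Pi_T)=\tr\delta H(\Pi_T-P_-)$ block by block, distributing the powers of $\ve$ as just described. The weighted blocks of (37) are bounded and converge weakly. So ${\cal T}(\Pi_T(t))$ is uniformly bounded, and it tends to ${\cal T}(\Pi)$ for $t,T-t\to\infty$.

To connect ${\cal T}$ with $\ell$, let $j_n$ be convolution with an even, nonnegative, smooth approximation to the $\delta$-function, supported in $|x|\le1/n$. The operator $\delta H_n=j_n\delta H j_n$ is of trace class, and $\delta H_n^\dagger=\delta H_n$. Since $j_n$ commutes with $\ve$,
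$$
{\cal T}(\Pi_T)=\lim_n\tr\delta H_n(\Pi_T-P_-),
$$
and likewise for $\Pi$. The variation of $U(T)$ caused by $\delta H_n$ is $-i\int_0^TU(T-t)\delta H_nU(t)\,dt$. We also have $\Pi_T(t)=U(t)P_-d(T)^{-1}P_-U(T-t)$. So the variation of $\ell=\ln\det d^*d$ is
$$
2\re\tr d^{-1}\delta d=2\im\int_0^T\tr\delta H_n\Pi_T(t)\,dt.
$$
Here $P_-$ may be subtracted from $\Pi_T$, because $\tr\delta H_nP_-$ is real.

The same variation equals $2\re\tr(1+b^*b)^{-1}b^*\delta b$. In this form it converges to $\partial_s\ell$ for $n\to\infty$. Indeed, each term of $\delta b$ contains one of the Hilbert-Schmidt factors $b$ or $\delta B$, and $j_n\to1$ strongly. Hence
$$
\partial_s\ell(T)=2\im\int_0^T{\cal T}(\Pi_T(t))\,dt,\qquad
\frac{\partial_s\ell(T)}{T}\to2\im{\cal T}(\Pi), \eqno(39)
$$
and the convergence is bounded in $s$.

Next, $2\im{\cal T}(\Pi)=\lim_n i\tr\delta H_n(\Pi^\dagger-\Pi)$. The operator $j_n\delta Vj_n$ is an integral, with the weight $\delta V$, of rank-one operators built from translates of the kernel of $j_n$. So we may insert (33), and by (14) we may pass to the limit. On the diagonal $R_{11}+R_{22}=2qG$. Variation of constants in (3) gives
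$$
\partial_s\ln W=\int2q\,\delta V\,G(\omega;x,x)\,dx,
$$
and the same for $W_F$. The integrals over $C_+$ and $C_-$ are complex conjugate. We arrive at
$$
2\im{\cal T}(\Pi)=\partial_s\,\frac1\pi\Big[\int_{-\Lambda}^{\Lambda}\ln|W_F|\,d\omega-\re\int_{C_+}\ln W\,d\omega\Big]. \eqno(40)
$$
The bracket does not depend on which continuous branch of $\ln W$ is taken.

Write $W=W_0\prod_j(\omega-\omega_j)/(\omega-\omega_j^*)$. The function $\ln W_0$ is analytic in the upper half-disc, with at most logarithmic singularities on its boundary. By Cauchy's theorem $\re\int_{C_+}\ln W_0\,d\omega=\int_{-\Lambda}^\Lambda\ln|W|\,d\omega$. The logarithm of the $j$-th factor is imaginary on the real axis and behaves as $-2i\im\omega_j/\omega$ at infinity. Enlarging $C_+$, we see that the real part of its integral is $-2\pi\im\omega_j$. With (8) and (15) this gives
$$
\frac1\pi\Big[\int_{-\Lambda}^{\Lambda}\ln|W_F|\,d\omega-\re\int_{C_+}\ln W\,d\omega\Big]
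=\int_K\frac{d\omega}{2\pi}\ln(1+N)+2\sum_j\im\omega_j=w. \eqno(41)
$$
Integrating (39) over $s$ and using (40), (41), we obtain (34).

\section{Solvable potential}

Equation (34) reduces (11) to the study of one family of potentials. We take $V_0=v\tanh(x/L)$ with $L\to\infty$ and show that both sides of (11) become small.

For the left side we prove that
$$
0\le\ell(T)\le C\,T\int V'^2dx \eqno(42)
$$
for any potential (2) and any $m$. The constant depends only on $m$ and is locally uniform in it.

From $i\dot d=Bb+(A-\ve)d$ we get $\dot\ell=2\im\tr BZ$. Put $X=\int_0^\infty e^{-r\ve}Be^{-r\ve}dr$, so that $\|X\|_2\le\|B\|_2/(2m)$. Then $\tr BZ=\tr XS$, and (35), (21) give
$$
|\tr BZ|\le3\|X\|_2\|B\|_2+\|[X,A]\|_1\le5\|X\|_2\|B\|_2+\|[X,V]\|_1.
$$
Comparison of the kernels in momentum space shows that
$$
X=\int_{-\infty}^\infty\frac{\ve^{i\sigma}\Theta\,\ve^{-i\sigma}}{2\cosh\pi\sigma}\,d\sigma,\qquad
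\Theta=\tfrac12[V,\ve^{-1}]. \eqno(43)
$$
Since $\int|g(p+k)-g(p)|^2dp\le k^2\int|g'|^2dp$, we have
$$
\|[g(p),V]\|_2^2\le\frac1{2\pi}\int|g'|^2dp\int V'^2dx.
$$
So $\|\Theta\|_2^2\le C\int V'^2dx$ and $\|[\ve^{i\sigma},V]\|_2^2\le C\sigma^2\int V'^2dx$. We commute (43) with $V$ by the Leibniz rule and use (38) for $[\Theta,V]$. This gives $\|[X,V]\|_1\le C\int V'^2dx$, and (42) follows. In particular $\ell(T;V_0)\le CT/L$.

For the right side we use the known hypergeometric solution, eqs.~(33)--(37) of [1]. With $\lambda=\frac12+i\lambda_0$ and $\lambda_0=(v^2L^2-\frac14)^{1/2}$, it gives
$$
W=\frac{2\,\Gamma(1-ik_-L)\,\Gamma(1-ik_+L)}
{L\,\Gamma\big(\lambda-\frac i2(k_-+k_+)L\big)\,\Gamma\big(1-\lambda-\frac i2(k_-+k_+)L\big)},
$$
$$
N=\frac{\sinh\pi\kappa_-L\;\sinh\pi\kappa_+L}{\cosh^2\pi\lambda_0+\sinh^2\frac\pi2(\kappa_--\kappa_+)L}. \eqno(44)
$$
For $vL>\frac12$ and $\im\omega>0$ all arguments of the gamma functions have positive real part. So there are no growing modes. In the Klein zone $\kappa_-+\kappa_+\le2\sqrt{v^2-m^2}$. Hence $N\le\exp[2\pi(L\sqrt{v^2-m^2}-\lambda_0)]\to0$ and $w(V_0)\to0$.

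Now (34) gives, for any $V$,
$$
\limsup_{T\to\infty}\Big|\frac{\ell(T;V)}T-w(V)\Big|\le\frac CL+w(V_0).
$$
Letting $L\to\infty$ proves (11) for $v>m$.

\section{Large transverse momenta and gradual switching}

Let $m>v$, so that $K$ is empty. The operators $\ve\pm A$ are relatively compact perturbations of $\ve\pm v\tanh x\ge m-v$. Adding suitable operators of finite rank makes them at least $(m-v)/2$. By (35),
$$
\|(\ve+A)Z+Z(\ve-A)\|_2\le3\|B\|_2. \eqno(45)
$$
As $\|Z\|<1$, the added operators change this bound by a constant. Solving for $Z$ by an integral of exponentials as before, we find that $\|Z(T)\|_2$ is bounded in $T$.

By (22) the singular values of $U(T)$ that exceed one are $e^{r_1}\ge e^{r_2}\ge\dots$, where $\tanh r_j$ are the singular values of $Z$. So $\sum\tanh^2r_j\le C$. For any fixed $n\ge2C$ this implies
$$
\ell(T)=\sum_j\ln\cosh^2r_j=2\sum_{j\le n}r_j+O(1).
$$

The operator $U(1)$ differs from a unitary one by a compact one. Its spectrum outside the unit circle therefore consists of eigenvalues of finite multiplicity, and these come from the $\omega_j$. Each $\omega_j$ has a single eigenfunction. Its algebraic multiplicity is thus the order of the pole of (17), which is the order of the zero of $W$.

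It follows that $U(T)$ is similar, by a fixed operator, to the direct sum of a finite matrix with the eigenvalues $e^{-i\omega_jT}$ and a group of subexponential growth. By Yamamoto's theorem [16], the $k$-th roots of the ordered singular values of the $k$-th power of a matrix tend to the moduli of its eigenvalues. Hence the $r_j/T$ tend to the numbers $\im\omega_j$, followed by zeros. This proves (11) for $m>v$.

For large $m$ we have $\ve\pm A\ge m/2$. Then (45), (21) and (23) give $\ell(T)\le Cm^{-3}$ for all $T$, which is integrable over $p_1,p_2$. For bounded $m$ we have (42). Dominated convergence gives (12), and B is proved.

At fixed $p_1,p_2$ the sudden switching is inessential. Let $V$ be switched on before $t=0$ and off after $t=T$ by fixed bounded profiles $h(t)$ of finite duration. During these periods $|\dot\ell|\le2|h|\,\|B\|_2\|Z\|_2$ and $\|Z\|_2^2\le\ell$. So the switching off changes $\sqrt\ell$ by $O(1)$. The same holds for the switching on, because $U$ and $U^{-1}$ have the same $\ell$. Thus (11) is unchanged.

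For the propagator the boundary conditions become $y_+(0)=Z_0y_-(0)$ and $y_-(T)=Y_0y_+(T)$, with fixed compact operators of norm less than one. The proof of (29) works with the defects of these conditions on the right side. For $u_f$ the defects tend to zero by (26) and compactness. Thus (9) is unchanged too.

\section{Double step potential}

To prove C we begin with two sharp steps. Up to an irrelevant constant, let
$$
V=-m\ \ (x<0),\qquad V=0\ \ (0<x<L),\qquad V=2m+\delta\ \ (x>L).
$$
The Klein zone is $0<\omega<m+\delta$. The momenta in the three regions are
$$
k_1=\sqrt{(\omega+m)^2-m^2},\quad k=\sqrt{\omega^2-m^2},\quad k_2=\sqrt{(2m+\delta-\omega)^2-m^2}.
$$
Matching plane waves gives
$$
e^{ik_2L}W=\Big(\frac{k_1k_2}k-k\Big)\sin kL-i(k_1-k_2)\cos kL,\qquad N=\frac{4k_1k_2}{|W|^2}. \eqno(46)
$$

We first estimate the integral in (11). For $0<\omega<m$ the momentum $k$ is imaginary and $N\le\sinh^{-2}|k|L$. This part of the integral tends to zero for $L\to\infty$.

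For $\omega=m+\delta y$ with $0<y<1$, we bound $|W|^2$ below by the smaller of the squared coefficients in (46). This gives
$$
\ln(1+N)\le\Phi(k_2/k_1)+\Phi(\xi),\qquad \xi=\frac{k^2}{k_1k_2},\qquad
\Phi(\xi)=2\ln\Big|\frac{1+\xi}{1-\xi}\Big|.
$$
For $\delta\to0$ the ratio $k_2/k_1$ tends to zero uniformly, and $\xi\to0$ at each $y$. Also $d\ln\xi/dy\ge1-\delta/m\ge\frac12$. Therefore
$$
\int_0^1\Phi(\xi)^2dy\le2\int_0^\infty\Phi(\xi)^2\frac{d\xi}\xi<\infty,
$$
and by uniform integrability $\int_0^1\Phi(\xi)\,dy\to0$. So this part of the integral is $o(\delta)$, uniformly in $L$.

Next we find growing modes. The equation $W=0$ reads
$$
e^{-2ikL}=g,\qquad g=\frac{(k_1-k)(k_2+k)}{(k_1+k)(k_2-k)}. \eqno(47)
$$
This is the familiar laser mechanism, cf.~[11]: the wave between the steps gains more at the right step than it loses at the left one. On the interval $\frac15\le y\le\frac25$ the function $g$ tends for $\delta\to0$ to $(\sqrt{1-y}+\sqrt y)/(\sqrt{1-y}-\sqrt y)\ge3$. Fix $\delta$ so small that $g>2$ there.

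For large $L$ we solve $k=\pi n/L+(i/2L)\ln g$ by contraction, for every $\pi n/L$ in the corresponding range of $k$. The roots are distinct and have
$$
\im\omega_n=\frac{d\omega}{dk}\,\frac{\ln g}{2L}+O(L^{-2}).
$$
Their sum tends to $\int\ln g\,d\omega/2\pi$. Hence $2\sum_j\im\omega_j>\delta\ln2/(5\pi)$ for large $L$. Choosing first $\delta$ small and then $L$ large, we make the ratio of the two terms in (11) as large as we wish.

Finally we replace the jumps by smooth monotone transitions of small width, so that (2) holds. As the width tends to zero, the transfer matrix across the field converges locally uniformly in $\omega$. So $W$ and $W_F$ converge, together with the local continuations of $W$ described in Section 2. By Hurwitz's theorem the growing modes found above persist. Near a real zero, $W$ is a polynomial in the local variable with convergent roots, times a convergent nonvanishing factor. Hence $\ln|W|$ converges in $L^1(K)$, and the integral in (11) converges too. The ratio therefore remains large, which proves C.

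\section*{References}
\begin{enumerate}
\item A.I.Nikishov, {\sl On the theory of scalar pair production by a potential barrier}, hep-th/0111137.
\item A.I.Nikishov, Nucl. Phys. {\bf B21}, 346 (1970); Tr. Fiz. Inst. Akad. Nauk SSSR {\bf 111}, 152 (1979).
\item A.Hansen and F.Ravndal, Physica Scripta {\bf 23}, 1036 (1981).
\item S.P.Gavrilov and D.M.Gitman, Phys. Rev. D {\bf 93}, 045002 (2016); arXiv:1506.01156.
\item S.P.Gavrilov and D.M.Gitman, Eur. Phys. J. C {\bf 80}, 820 (2020); arXiv:1906.08801.
\item E.T.Akhmedov, D.V.Diakonov, V.I.Lapushkin, and D.I.Sadekov, {\sl Lessons from the Klein paradox}, arXiv:2512.24770.
\item J.Derezi\'nski and D.Siemssen, {\sl Feynman propagators on static spacetimes}, arXiv:1608.06441; J.Derezi\'nski and C.Ga\ss, arXiv:2409.03279.
\item L.I.Schiff, H.Snyder, and J.Weinberg, Phys. Rev. {\bf 57}, 315 (1940).
\item S.A.Fulling, Phys. Rev. D {\bf 14}, 1939 (1976).
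\item A.Bachelot, C. R. Acad. Sci. Paris, Ser. I {\bf 339}, 345 (2004); J. Math. Pures Appl. {\bf 83}, 1179 (2004).
\item A.Coutant, F.Michel, and R.Parentani, Class. Quantum Grav. {\bf 33}, 125032 (2016); arXiv:1601.00868.
\item J.Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\item E.Bianchi, L.Hackl, and N.Yokomizo, {\sl Linear growth of the entanglement entropy and the Kolmogorov-Sinai rate}, arXiv:1709.00427.
\item S.N.M.Ruijsenaars, J. Math. Phys. {\bf 18}, 517 (1977); Ann. Phys. {\bf 116}, 105 (1978).
\item B.Simon, {\sl Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005), Theorem 4.5.
\item T.Yamamoto, J. Math. Soc. Japan {\bf 19}, 173 (1967).
\end{enumerate}
\end{document}
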